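# Exact composite fermion basis for a droplet of electrons in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected composite fermion determinants are linearly dependent, and the number of states they describe has in general been found numerically. We solve this problem for a spin-polarized droplet with two vortices per electron in the Jain–Kamilla projection. If level $n$ holds $N_n$ composite fermions, it suffices to use its innermost $N_n+N_{n-1}-1$ orbitals, for each $n\ge1$. We prove that the resulting determinants form a basis at every particle number, angular momentum and kinetic energy cutoff. We also determine all linear relations and count the states in closed form. At half filling we obtain the out-of-phase mode of the two-component theory for all particle numbers $N$, and prove that the basis of that theory is linearly independent. It exhausts the states of equal or lower kinetic energy precisely when $N\le6$.

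---

Electrons in a half-filled Landau level form a compressible liquid of composite fermions (CFs) [1,2]. Microscopic calculations describe this liquid by determinants of CF orbitals projected to the lowest Landau level (LLL), usually by the method of Jain and Kamilla [3]. The determinants are ordered by CF kinetic energy, and the interaction is diagonalized below a cutoff [4,5].

For a droplet, the simplest determinants are the compact states $[N_0,N_1,\dots]$, in which $N_n$ CFs fill the innermost orbitals of level $n$ [6]. Yang and Han proposed such a state for half filling [7]. Yang and Lyue [8] assumed that one particle-hole pair per occupied level gives a sufficient basis for its excitations with one extra unit of angular momentum. In this basis they found the center-of-mass (CM) mode [9], and a mode in which the lowest level moves against all the others. They computed its mixing coefficient, and compared with exact eigenstates, for $N=3,4,5$.

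To know whether such a basis is independent or complete, one must know what projection does to the determinants. It creates linear dependencies among them [10]. Balram, Wójs and Jain [11] inferred exclusion rules for the first few bands on the sphere from numerical data. Meyer, Liabøtrø and Viefers [12] proved families of relations for bosonic compact states on the disk and tested their completeness numerically. They expected these relations to be only approximate in the Jain–Kamilla projection. Bases have been proved for the "simple" states of multicomponent bosons, which have at most one CF of each species per level [13]. We know of no earlier basis or counting formula covering all bands.

In this paper we give such a basis for the droplet. Our main result is an exclusion rule between *adjacent* CF levels that removes every linear dependence and loses no state. We then apply it to the two-component theory at arbitrary $N$.

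Our approach represents a determinant by an antisymmetric polynomial in two sets of variables. Such polynomials underlie the $q,t$-Catalan numbers, and Eq. (3) below becomes Haglund's formula for those numbers when the factor $1/(q)_{N_0}$ is deleted and $t$ is rescaled [14,15]. Exponent bounds like ours occur in work on bases of diagonal coinvariants [16], and related filtrations occur for Cherednik algebras [17]. Our proof does not use these results. One of its steps adapts an argument of Harada *et al.* [18].

We consider $N$ spin-polarized electrons with coordinates $z_i$. We set the magnetic length to one and omit the Gaussian factor. A CF orbital has a level index $n\ge0$ and angular momentum $k-n$, with $k\ge0$. Its projected form is $z_i^k\partial_i^nJ_i$, where $J_i=\prod_{j\ne i}(z_i-z_j)$. With $P(u)=\prod_j(u-z_j)$ we have $(n+1)\partial_i^nJ_i=P^{(n+1)}(z_i)$. Up to a constant, a set $S$ of $N$ orbitals $(n_c,k_c)$ therefore gives the wave function

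$$\psi_S=\det\left[z_i^{k_c}P^{(n_c+1)}(z_i)\right]_{i,c=1}^N. \tag{1}$$

Its CF kinetic energy, which we simply call its energy, is $E=\sum n_c$. Its angular momentum is $M=M_0+\sum(k_c-n_c)$, where $M_0=N(N-1)$.

Let $V_E$ be the span of all $\psi_S$ with energy at most $E$. Let $g(E,M)$ be the dimension of $V_E/V_{E-1}$ at angular momentum $M$, that is, the number of new states in band $E$. Using Laguerre orbitals, or reordering $z$ and $\partial$, changes Eq. (1) only by normalization and terms of lower energy, so it does not change $V_E$.

We call $S$ *allowed* if its occupation numbers $N_n$ and its orbitals satisfy

$$k\le N_n+N_{n-1}-2\qquad\text{for every }(n,k)\in S\text{ with }n\ge1. \tag{2}$$

Level 0 is unrestricted. By the Pauli principle, Eq. (2) forbids an empty level below an occupied one.

To describe relations, we attach to $S$ the *symbol* $F_S=\det[x_i^{k_c}y_i^{n_c}]$. The symbols form a basis of the space $\mathcal A$ of polynomials antisymmetric in the $N$ pairs $(x_i,y_i)$. Energy is the degree in $y$. We define a linear map by $\pi(F_S)=\psi_S$ and put

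$$p_{ab}=\sum_i x_i^ay_i^b,\qquad \mathcal N=\sum_{a\ge0,\ b\ge1}p_{ab}\,\mathcal A .$$

We also write $(w)_k=\prod_{j=0}^{k-1}(1-wq^j)$.

**Theorem.** *For every $N$ the following hold.*

*(i) The allowed $\psi_S$ with energy at most $E$ are a basis of $V_E$. All allowed $\psi_S$ together are a basis of the $N$-electron LLL space.*

*(ii) An element $F\in\mathcal A$ of energy $E$ has $\pi(F)\in V_{E-1}$ if and only if $F\in\mathcal N$.*

*(iii) The numbers of states are given by*

$$\sum_{E,M}g(E,M)\,t^Eq^{M-M_0}=\sum_{[N_0,\dots,N_L]}\frac{(t/q)^{\sum nN_n}\;q^{\sum\binom{N_n}2}}{(q)_{N_0}}\prod_{n=1}^L\frac{(q^{N_{n-1}})_{N_n}}{(q)_{N_n}}, \tag{3}$$

*where the sum runs over all sequences of positive integers with total $N$.*

The proof has four steps. The first three show that the allowed states span, and the fourth counts them.

The first step is to show that

$$F\in\mathcal N\text{ of energy }E\quad\Longrightarrow\quad\pi(F)\in V_{E-1}. \tag{4}$$

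Let $R$ be the ring of symmetric polynomials in the $z_i$. Multiplying $\psi_S$ by $\sum_iz_i^a$ gives a sum of determinants, each with one $k_c$ raised by $a$. Hence $V_E$ is closed under multiplication by $R$.

For $f_1,\dots,f_N\in R[u]$ write $|f_1,\dots,f_N|=\det[f_c(z_i)]$. This depends only on the remainders $\bar f_c$ modulo $P$, which lie in the free $R$-module with basis $1,u,\dots,u^{N-1}$. On this module, let $\theta f$ be the remainder of $u^a\,d^bf/du^b$. Since $\theta$ is $R$-linear and the rank is $N$,

$$\sum_c|\bar f_1,\dots,\theta\bar f_c,\dots,\bar f_N|=(\operatorname{tr}\theta)\,|\bar f_1,\dots,\bar f_N|,\qquad\operatorname{tr}\theta\in R. \tag{5}$$

Take $f_c=u^{k_c}P^{(n_c+1)}$, for a set $S$ of energy $E-b$. The right side of Eq. (5) then lies in $V_{E-b}$. Since $\bar f_c-f_c$ is a multiple of $P$, the Leibniz rule gives

$$\theta\bar f_c=u^{k_c+a}P^{(n_c+b+1)}+\sum_{r=0}^{n_c+b}h_r(u)P^{(r)},\qquad h_r\in R[u].$$

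In Eq. (5) the leading terms add up to $\pi(p_{ab}F_S)$. The terms with $r=0$ vanish at every $z_i$, and the others contribute elements of $V_{E-1}$. As $b\ge1$, this proves Eq. (4).

The second step extracts from $\mathcal N$ a relation among states with given occupation numbers. Fix levels $n_1\le\dots\le n_N$. Let $X_l$ be the set of labels $i$ with $n_i=l$, and put $Y=\prod y_i^{n_i}$. The combinations of symbols with these occupations are the polynomials $\operatorname{Alt}(YH)$. Here $H$ is any polynomial in the $x_i$, and $\operatorname{Alt}$ is the signed sum over permutations of the labels. Define

$$A_l(u)=\prod_{j\in X_l}(u-x_j),\qquad\rho_{lc}=\sum_{i:\,n_i>l}x_i^cA_l(x_i),\qquad c\ge0.$$

We claim that, for every $H$,

$$\operatorname{Alt}(YH\rho_{lc})\in\mathcal N+\operatorname{span}\left\{\text{symbols with the same energy and smaller }\textstyle\sum n_i^2\right\}. \tag{6}$$

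Both $Y$ and $\rho_{lc}$ are symmetric in $X_l$, so we may take $H$ antisymmetric in $X_l$. By linearity we may assume $H=\Delta_l\,f\,h$. Here $\Delta_l$ is the Vandermonde product of the variables in $X_l$, $f$ is a product of their power sums $s_r$, and $h$ depends only on the other variables.

For each $i$ with $b_i=n_i-l>0$, let $f_i(u)$ be $f$ with every $s_r$ replaced by $s_r+x_i^r-u^r$. Set

$$H_i(u)=\Delta_l\,A_l(x_i)\,f_i(u)\,h|_{x_i=u}.$$

For fixed $u$ this is antisymmetric in $X_l\cup\{i\}$, and $H_i(x_i)=A_l(x_i)H$. For any label $j$ put

$$T_{ij}=\operatorname{Alt}\left[Y\,(y_j/y_i)^{b_i}\,x_j^c\,H_i(x_j)\right]. \tag{7}$$

Expanding $H_i(u)=\sum_au^aH_{ia}$ gives

$$\sum_{j=1}^NT_{ij}=\sum_ap_{a+c,\,b_i}\operatorname{Alt}\left[Yy_i^{-b_i}H_{ia}\right]\in\mathcal N .$$

We sum this over all $i$ with $n_i>l$. There are four kinds of terms.

(a) For $j=i$ we have $T_{ii}=\operatorname{Alt}[YHx_i^cA_l(x_i)]$.

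(b) For $j\in X_l$, exchanging the labels $i$ and $j$ turns the bracket in Eq. (7) into minus that of $T_{ii}$. Hence $T_{ij}=T_{ii}$.

(c) For $n_j>l$ and $j\ne i$, the bracket contains $y_i^ly_j^{l+b_i+b_j}$, and its $x$-dependent factor is $x_j^c\Delta_lA_l(x_i)f_i(x_j)h|_{x_i=x_j}$. Exchanging $i$ and $j$ turns it into the bracket of $T_{ji}$. Hence $T_{ij}+T_{ji}=0$.

(d) For $n_j<l$, the levels $(l+b_i,\,n_j)$ are replaced by $(l,\,n_j+b_i)$. The energy is unchanged, and $\sum n_i^2$ falls by $2b_i(l-n_j)$.

The total is $(N_l+1)\operatorname{Alt}(YH\rho_{lc})$ plus terms of kind (d), which proves Eq. (6). If an empty level $l$ lies below an occupied one, $\rho_{l0}$ is a positive integer, and Eq. (6) eliminates that occupation pattern entirely.

The third step reduces $H$ modulo the $\rho_{lc}$. Polynomials of this type also appear in the cohomology of Hessenberg varieties, and the following induction adapts the one in Ref. [18].

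**Lemma.** *Let $r_1\ge\dots\ge r_m\ge0$ and $1\le v_1\le\dots\le v_m$ be integers with $v_i\le i$, and put*

$$\varphi_i(u)=u^{r_i}\prod_{j=v_i}^{i-1}(u-x_j).$$

*Let $I\subset\mathbb C[x_1,\dots,x_m]$ be the ideal generated by all sums $\sum_{j\ge i}x_j^c\varphi_i(x_j)$ with $c\ge0$. Then the monomials $\prod x_i^{k_i}$ with $k_i<\deg\varphi_i$ span the polynomials modulo $I$.*

We use induction on $m$ and, for fixed $m$, on $\sum r_i$. The case $m=0$ is trivial. If $r_1=0$, then $\varphi_1=1$ and $I$ contains the constant $m$, so there is nothing to prove. Otherwise let $s$ be the last index with $r_s>0$.

First set $x_s=0$ in the generators with $i\ne s$. For $i<s$ the term $j=s$ disappears, because $\varphi_i(0)=0$. For $i>s$ with $v_i\le s$, the factor $u-x_s$ becomes $u$, which raises $r_i$ from 0 to 1. These indices immediately follow $s$, so the $r_i$ remain nonincreasing. We thus obtain a system of the same form in $m-1$ variables, with unchanged degrees. By induction, any polynomial is congruent modulo $I$ to a combination of the stated monomials plus $x_sG$, for some polynomial $G$.

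Next lower $r_s$ by one in the original system, and denote the new data by primes. Then

$$x_s\sum_{j\ge s}x_j^c\varphi'_s(x_j)=\sum_{j\ge s}x_j^c\varphi_s(x_j)-\sum_{j>s}x_j^c(x_j-x_s)\varphi'_s(x_j).$$

The last sum is empty if $s=m$. Otherwise it lies in $I$, because $\varphi_{s+1}$ divides $(u-x_s)\varphi'_s$. The other generators are unchanged, so $x_sI'\subset I$. By induction, $G$ reduces modulo $I'$ to the monomials of the primed system. Multiplying these by $x_s$ gives monomials of the original system, which proves the lemma.

We apply the lemma to the variables of the levels $n\ge1$, in a pattern without gaps. The variables of $X_0$ are temporarily set to zero. For $i\in X_n$ we take

$$\varphi_i(u)=A_{n-1}(u)\prod_{j\in X_n,\ j<i}(u-x_j),\qquad\deg\varphi_i\le N_{n-1}+N_n-1 .$$

This has the required form, with $r_i=N_0$ in level 1 and $r_i=0$ above it. Since $\varphi_i$ vanishes at the earlier variables of $X_n$, each generator of $I$ may be summed over all labels in levels $n$ and higher. It is then a combination of the $\rho_{n-1,c}$ with polynomial coefficients.

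Restoring the variables of $X_0$ leaves a remainder $\sum_{j\in X_0}x_jG_j$, with the $G_j$ of lower degree, and we repeat the reduction on these. Thus every $H$ is a sum of multiples of the $\rho_{lc}$ and of monomials obeying Eq. (2). Each such monomial gives zero or, up to sign, an allowed symbol. Equation (6) and induction on $\sum n_i^2$ now yield, at each energy,

$$\mathcal A=\operatorname{span}\{F_S:\ S\text{ allowed}\}+\mathcal N. \tag{8}$$

By Eq. (4) and induction on $E$, the allowed states of energy at most $E$ span $V_E$. Moreover $P^{(N)}=N!$, so putting all CFs in level $N-1$ produces every electron Slater determinant. The allowed states therefore span the whole LLL space.

The fourth step is the count. Weight an orbital by $q^k$. The choices of $N_0$ orbitals in level 0 then have the generating function $q^{\binom{N_0}2}/(q)_{N_0}$. Those in level $n\ge1$ give $q^{\binom{N_n}2}(q^{N_{n-1}})_{N_n}/(q)_{N_n}$. Hence the right side of Eq. (3) counts the allowed sets.

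Let $C_N(w)$ be that expression at $t=1$, with a factor $(w)_{N_0}$ inserted in each term, and let $C_0=1$. Removing level 0 gives

$$C_N(w)=\sum_{k=1}^Nq^{\binom k2-(N-k)}\frac{(w)_k}{(q)_k}\,C_{N-k}(q^k).$$

We claim that, for $N\ge1$,

$$C_N(w)=q^{-\binom N2}\,\frac{(1-w)(wq^{N+1})_{N-1}}{(q)_N}. \tag{9}$$

If this holds for smaller $N$, the recursion becomes

$$C_N(w)=q^{-\binom N2}\frac{1-w}{1-q^N}\sum_{k=1}^Nq^{N(k-1)}\frac{(wq)_{k-1}}{(q)_{k-1}}\frac{(q^N)_{N-k}}{(q)_{N-k}}.$$

Equation (9) then follows from the $q$-Vandermonde identity

$$\sum_{i+j=m}\beta^i\frac{(\alpha)_i(\beta)_j}{(q)_i(q)_j}=\frac{(\alpha\beta)_m}{(q)_m},$$

with $\alpha=wq$, $\beta=q^N$ and $m=N-1$.

At $w=0$ we obtain $\sum_{S\text{ allowed}}q^M=q^{\binom N2}/(q)_N$, which is also the generating function of electron Slater determinants. At each $M$ the allowed states thus span a space whose dimension equals their number, so they are independent. This proves (i) and (iii).

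For (ii), suppose $\pi(F)\in V_{E-1}$ and decompose $F$ according to Eq. (8). By Eq. (4) its allowed part also maps into $V_{E-1}$, and by (i) that part is zero. The converse is Eq. (4). This completes the proof of the theorem.

The theorem also holds for the directly projected bosonic states $\det[z_i^{k_c}\partial_i^{n_c}]\,\Delta$, where $\Delta=\prod_{i<j}(z_i-z_j)$, with $M_0$ replaced by $\binom N2$. Indeed, $\sum_iz_i^a\partial_i^b\Delta$ is antisymmetric, so it is $\Delta$ times an element of $R$. Applying the operator determinant to this identity and moving all derivatives to the right gives Eq. (4). The case $a=0$ is the generalized translation invariance of Ref. [12]. The state $[1,1,\dots,1]$ is a nonzero constant, so the states span $R$. The rest of the proof is unchanged.

It follows that a compact state without gaps never vanishes under projection. Its intralevel excitations with added angular momentum $\delta M<\min(N_0,\dots,N_{L-1})$ are all allowed. In that range each occupied level supplies an independent edge branch.

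We now turn to half filling, $M=M_0$. Write $N=2L+d$, with $L\ge1$ and $d=1$ or $2$. The trial ground state of Refs. [7,8] is

$$\Phi_0=[L+1,\,d,\,1,\dots,1],$$

with levels $0,\dots,L$ occupied. We denote its energy by $E_0$. The basis of Ref. [8] consists of the $L+1$ states $\Psi_n$ obtained by raising the largest $k$ in level $n$ by one.

Let $Z=\sum z_i$ and $D=\sum\partial_i$, so that $Z^\dagger=2D$. The factors $P^{(n+1)}(z_i)$ are translation invariant. Hence $Z$ raises one $k$, while $D$ lowers one $k$ with coefficient $k$. The Pauli principle leaves

$$Z\Phi_0=\sum_n\Psi_n,\qquad D\Phi_0=0,\qquad D\Psi_n=N_n\Phi_0. \tag{10}$$

The first identity is the CM formula of Refs. [8,9], and the second is the known translation invariance of compact states. The third gives $\langle Z\Phi_0|\Psi_n\rangle=2N_n\langle\Phi_0|\Phi_0\rangle$. Therefore $\sum c_nN_n=0$ is the exact condition for $\sum c_n\Psi_n$ to be orthogonal to the CM mode. In particular, for every $N$ the out-of-phase mode is

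$$\Psi_0-\frac{N_0}{N-N_0}\sum_{n\ge1}\Psi_n. \tag{11}$$

For $N=3,4,5$ the coefficient takes the values $2,1,3/2$ found in Ref. [8].

The theorem shows in what sense the droplet has two components. Consider intralevel excitations of $\Phi_0$ with arbitrary $\delta M$. Take them modulo states of lower energy and states of equal energy with smaller $\sum n_i^2$. Our reduction never raises $\sum n_i^2$ at fixed energy, so the allowed excitations are a basis of this quotient. Their generating function in $\delta M$ is

$$\frac1{(q)_L\,(1-q)}\quad(N\text{ odd}),\qquad\frac{1-q^{L+2}}{(q)_L\,(1-q)^2}\quad(N\ge6\text{ even}). \tag{12}$$

For odd $N$, the relations $\rho_{l0}=0$ with $l\ge1$ set the variables of all higher levels equal. In this quotient the higher levels therefore move as a single component at every $\delta M$, and exactly two modes remain at $\delta M=1$. For even $N\ge6$ there is a third.

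The Gram–Schmidt construction of Ref. [8] requires the $\Psi_n$ themselves to be independent, which we now prove. For $N=3,4$ both states are allowed. For $N\ge5$ it suffices, by the first identity in Eq. (10), to show that $\Psi_1,\dots,\Psi_L$ are independent on configurations with $Z=0$.

Let $W(u)$ be monic of degree $s=L+d\le N-2$, with roots $\zeta_1,\dots,\zeta_s$. Choose the $z_i$ to be the roots of the monic polynomial $P$ defined by $NP-uP'=\tau W$. Then $Z=0$, $P\to u^N$ as $\tau\to0$, and

$$uP^{(n+1)}=(N-n)P^{(n)}-\tau W^{(n)}. \tag{13}$$

Up to sign, $\Psi_n/\Delta$ is the determinant of the coefficients of its column polynomials, reduced modulo $P$. The columns $uP',\dots,u^LP'$ become $-\tau W,\dots,-\tau u^{L-1}W$. What remains is the determinant of the other $s$ columns modulo $W$. Up to a common Vandermonde factor, this is the determinant of their values at the $\zeta_i$.

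By Eq. (13), $\Psi_n/\Delta$ is of order $\tau^{L+d}$ for $n\ge d$. Apart from the common factor, its coefficient at that order is a nonzero constant times the determinant $G_n$ with columns

$$W'\ (\text{only if }d=2),\qquad W^{(n)},\qquad u^{s-1+j}\quad(0\le j\le L,\ j\ne L-n).$$

For $d=2$, $\Psi_1/\Delta$ appears already at order $\tau^{L+1}$, with columns $uW',u^{s-1},\dots,u^{N-1}$. That determinant has a nonzero term linear in $\zeta_1$. Hence $\Psi_1$ cannot enter a relation when $d=2$, and in both cases we need only show that $G_d,\dots,G_L$ are independent.

Take $W=(u-\epsilon)u^{d-1}Q(u)$, where $Q=\sum_{j=0}^LQ_ju^j$ is an arbitrary monic polynomial. Expand $G_n$ along the $d$ rows belonging to $\epsilon$ and, for $d=2$, to $0$. In these rows the monomial columns are $O(\epsilon^{d+1})$, because $L\ge2$. The minor of the monomial columns on the roots of $Q$ is a common nonzero factor times $\pm Q_{L-n}$. Up to $O(\epsilon^{d+1})$, the complementary minor is

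$$n!\,[Q_{n-1}+n\epsilon Q_n]\qquad(d=1),$$

$$n!\,\epsilon\,[(2Q_0+\epsilon Q_1)Q_{n-2}+(n-1)\epsilon Q_0Q_{n-1}]\qquad(d=2).$$

Suppose the $G_n$ obey a relation, and absorb the nonzero constants into its coefficients $\gamma_n$. The two lowest orders in $\epsilon$ give the polynomial identities

$$\sum_{n=d}^L\gamma_nQ_{L-n}Q_{n-d}=0,\qquad\sum_{n=d}^L(n-d+1)\gamma_nQ_{L-n}Q_{n-d+1}=0. \tag{14}$$

The first implies $\gamma_n=-\gamma_{L+d-n}$. The second implies $\gamma_L=0$, and for $n<L$ it makes $\gamma_n$ and $\gamma_{L+d-1-n}$ vanish together. Thus $\gamma_n=0$ implies $\gamma_{n-1}=0$ for $n>d$, and all the coefficients vanish. The $L+1$ states $\Psi_n$ are therefore independent for every $N\ge3$.

We can now test whether these states exhaust $V_{E_0}$ at $M=M_0+1$. Listing the allowed sets gives the following table.

| $N$ | Number of $\Psi_n$ | Dimension | Occupations (number of allowed states) |
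|---|---|---|---|
| 3 | 2 | 2 | [2,1] (2) |
| 4 | 2 | 2 | [2,2] (2) |
| 5 | 3 | 3 | [3,1,1] (2), [2,3] (1) |
| 6 | 3 | 3 | [3,2,1] (3) |
| 7 | 4 | 12 | [4,1,1,1] (2), [3,2,2] (8), [3,3,1] (1), [2,4,1] (1) |
| 8 | 4 | 6 | [4,2,1,1] (3), [3,3,2] (3) |

The basis is complete for $N\le6$, which includes all sizes at which Ref. [8] compared wave functions.

It is incomplete for every $N\ge7$. To see this, remove the orbitals $(n,k)=(0,L)$ and $(L,0)$ from $\Phi_0$, and add $(1,d)$ and $(2,1)$. If $d=1$, also raise the largest remaining $k$ in level 0 by one. Since $L\ge3$, the result is an allowed state $\chi$ with angular momentum $M_0$ and energy $E_0+3-L\le E_0$. Hence $Z\chi\in V_{E_0}$. If $Z\chi$ were a combination of the $\Psi_n$, Eq. (10) would make $DZ\chi$ a multiple of $DZ\Phi_0=N\Phi_0$. The operator $DZ=Z^\dagger Z/2$ is injective, so $\chi$ would be a multiple of $\Phi_0$, contradicting (i). Equation (2) supplies the missing states.

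Equation (3) can also be compared with the dimensions of the lowest CF band tabulated by Jeon, Chang and Jain [4]. It gives

$$1,1,1,3,1,1,3,1,3,1,2,5,1,2\qquad(N=5,\ M=13,\dots,26),$$

$$3,2,1,1,3,2,5,2,1,3,7,2,4\qquad(N=6,\ M=22,\dots,34),$$

in agreement with their Tables II and III. At $N=6$, $M=34$, for example, there are five determinants, and Eq. (2) removes exactly one.

Some of their entries for $N=8,9$ at small $M$ exceed ours, and by the theorem these cannot count independent functions. The simplest case is $N=9$, $M=44$, where they list two states. The two determinants of lowest energy are the two terms of $p_{01}F_S$ for $S=[2,1,1,1,1,1,1,1]$. No state of lower energy exists at this $M$, so Eq. (4) alone shows that they are proportional.

Our results determine the space spanned by the trial states. They do not bound its distance from the Coulomb eigenstates, and we have not treated the sphere, additional vortices, or direct projection with the factor $\Delta^2$. Far-infrared light couples to $\Phi_0$ within the LLL through $Z$, so it misses the modes with $\sum c_nN_n=0$, as the generalized Kohn theorem [19] requires in a parabolic dot. Detecting them calls for nonparabolic confinement or a probe with finite wave vector. For such calculations, Eq. (2) gives a basis without redundancy at any cutoff.
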